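\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\acfp}{\mathsf{ACFP}}
\newcommand{\dcfp}{\mathsf{DCF}_p}
\newcommand{\scfp}{\mathsf{SCF}_p}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Equationality of fields via a single operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Equationality asks that the formulae of a theory be generated, under
  Boolean operations, by formulae whose instances obey a descending
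  chain condition. Martin-Pizarro and Ziegler established it for proper
  pairs of algebraically closed fields and for separably closed fields
  of any imperfection degree. We give one short proof of both theorems,
  which also covers Srour's theorem on differentially closed fields of
  positive characteristic. Beyond the classical quantifier elimination
  results, it needs only linear algebra and one auxiliary automorphism
  or derivation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a first-order theory, not necessarily complete, and let
$\phi(x;y)$ be a formula whose free variables are divided into two
tuples. One calls $\phi$ an \emph{equation} if no model $M$ of $T$
carries an infinite strictly descending chain of sets of the form
$\phi(M,b_1)\cap\dots\cap\phi(M,b_n)$. If the equations $\phi(x;y)$
generate all formulae $\psi(x;y)$ under Boolean operations, modulo $T$
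and for all $x$ and $y$, then $T$ is \emph{equational} \cite{PS84}.

The basic example is the theory of algebraically closed fields, where
quantifier elimination reduces everything to polynomial equations. For
separably closed fields, and for pairs of algebraically closed fields,
quantifier elimination requires the \emph{$\lambda$-functions}, which
compute coordinates over a definable subfield $E$. These functions are
only partially defined, and they occur nested inside terms. The whole
difficulty lies in controlling such terms.

Srour proved equationality for separably closed fields of finite
imperfection degree \cite{Sr86}, and for differentially closed fields
of positive characteristic (see the account in \cite[Section
7]{MPZ20}). Pairs of characteristic $0$ were treated by G\"unayd\i n
\cite{Gu17}. The remaining cases, infinite imperfection degree and
pairs of positive characteristic, are due to Martin-Pizarro and Ziegler
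\cite{MPZ20}. For each theory they isolate a class of \emph{tame}
formulae, and show that these are equations by means of non-forking and
linear disjointness. They later proved that pairs are even Noetherian
\cite{MPZ24}.

In this note we prove all these equationality results at once (Theorem
\ref{T:main}), without stability theory. We choose a model in which $E$
is the kernel of an operator $\partial$. Linear dependence over $E$ is
then the vanishing of a Wronskian, and Cramer's rule computes the
$\lambda$-functions up to a $p^\text{th}$ root. It follows that every
term is, piecewise, a $p^m$-th root of a quotient of functions of the
form $\sum_k u_k(x)v_k(y)$. The vanishing of such a sum is a linear
condition on the vector $(u_k(x))_k$, which gives the chain condition.

Several ingredients are borrowed. Wronskians are used in \cite{Gu17}
and \cite[Section 9]{MPZ20} for pairs of characteristic $0$, and in
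\cite[Proposition 7.7]{MPZ20} to reduce separably closed fields to
differentially closed ones; these are the arguments closest to ours.
The linearity observation is \cite[Example 2.1]{MPZ20}, and Lemma
\ref{L:cut} abstracts a device from the definition of $\lambda$-tame
formulae there. To our knowledge, two steps are new in this context.
For pairs, we obtain $\partial$ from an automorphism rather than a
derivation, so the characteristic no longer matters. For the other two
theories, we differentiate $p^\text{th}$ roots with a non-iterative
Hasse derivation (Proposition \ref{P:regular}), which replaces the
arguments with non-forking. The identity behind this step is familiar
from the iterative Hasse derivations of \cite{Zi03}.

The only results we quote about the three theories are those in Fact
\ref{F:QE}, which are also the starting point of \cite{MPZ20}. The
appendix, which the main proof does not need, shows that the tame
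formulae of \cite{MPZ20} are equations as well.

\section{Equations and split functions}\label{S:eq}

\begin{notation}
  Throughout, $K$ is a field, possibly with further structure, and
  \emph{definable} means definable without parameters. We fix finite
  tuples of variables $x$ and $y$, and write
  $\Omega=K^{|x|}\times K^{|y|}$.
\end{notation}

Given $\phi(x;y)$ and $N$ in $\N$, let $\chi_{\phi,N}$ be the sentence
saying that there are no tuples $a_0,b_0,\dots,a_N,b_N$ with
\begin{equation}\label{E:ladder}
  \neg\phi(a_i,b_i)\ \text{ for all } i,\qquad
  \phi(a_i,b_j)\ \text{ for all } j<i.
\end{equation}
This sentence implies the chain condition for $\phi$. Indeed, given a
chain $X_0\supsetneq X_1\supsetneq\dotsb$ of finite intersections of
instances, choose $a_i$ in $X_i\setminus X_{i+1}$, and among the
instances defining $X_{i+1}$ choose one, $\phi(x,b_i)$, which fails at
$a_i$. Then \eqref{E:ladder} holds.

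\begin{definition}\label{D:split}
  A function $f:\Omega\to K$ is \emph{split} if it is a finite sum
  \[ f(a,b)=\sum_k u_k(a)\,v_k(b),\]
  for arbitrary functions $u_k:K^{|x|}\to K$ and $v_k:K^{|y|}\to K$. A
  subset of $\Omega$ is \emph{closed} if it is the common zero set of
  finitely many split functions.
\end{definition}

\noindent The split functions form a ring, which contains the constant
and the coordinate functions. Hence $\emptyset$ and $\Omega$ are
closed, and so are finite unions and finite intersections of closed
sets.

\begin{lemma}\label{L:closed}
  If $\phi(x;y)$ defines a closed subset of $\Omega$, then
  $K\models\chi_{\phi,N}$ for some $N$. In particular, $\phi$ is an
  equation in the theory of $K$.
\end{lemma}

\begin{proof}
  Collect all the $u_k$ occurring in a description of the closed set
  into one map $u:K^{|x|}\to K^N$. For each $b$ there is a linear
  subspace $V_b$ of $K^N$ such that $\phi(a,b)$ holds exactly when
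  $u(a)\in V_b$. If \eqref{E:ladder} held, then $V_{b_j}$ would contain
  $u(a_i)$ for all $i>j$, but not $u(a_j)$. The $N+1$ vectors $u(a_i)$
  of $K^N$ would thus be linearly independent.
\end{proof}

The next lemma includes the passage from the completions of a theory to
the theory itself, which is also noted in \cite{MPZ20}.

\begin{lemma}\label{L:criterion}
  Suppose that each completion of $T$ has a model $K$ in which, for all
  $x$ and $y$, every definable subset of $\Omega$ is a Boolean
  combination of closed definable sets. Then $T$ is equational.
\end{lemma}

\begin{proof}
  Fix $\psi(x;y)$. By Lemma \ref{L:closed}, each completion contains a
  sentence $\chi$ saying that $\psi$ is equivalent to a certain Boolean
  combination of formulae $\phi_1,\dots,\phi_m$, and that certain
  sentences $\chi_{\phi_i,N_i}$ hold. Then $\chi$ and all
  $\chi\land\phi_i$ are equations in $T$, and $\chi\land\psi$ is a
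  Boolean combination of them. By compactness, $T$ proves a finite
  disjunction of such sentences $\chi$, so $\psi$ is equivalent to the
  disjunction of the corresponding formulae $\chi\land\psi$.
\end{proof}

\section{Basics on operators}\label{S:operators}

\begin{definition}\label{D:operator}
  By an \emph{operator} on $K$ we mean a map $\partial:K\to K$ of one
  of two kinds:
  \begin{enumerate}[(A)]
  \item $\partial=\sigma-\id$, for a field automorphism $\sigma$ of
    $K$;
  \item $\partial$ is a derivation, and $K$ has characteristic $p>0$.
    In this case we put $\sigma=\id$.
  \end{enumerate}
\end{definition}

\noindent In both cases $\partial$ is additive and satisfies
$\partial(ac)=\partial(a)c+\sigma(a)\partial(c)$. Its kernel $E$ is
therefore a subfield, and $\partial$ is $E$-linear. Fix an operator for
the rest of the section, and set
\[ \W(a_1,\dots,a_n)=
  \det\bigl(\partial^{\,i}a_j\bigr)_{0\le i<n,\ 1\le j\le n}.\]
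This is the Wronskian in case (B), and the Casoratian in case (A). The
following two lemmata are classical; we include their proofs.

\begin{lemma}\label{L:Wronski}
  The elements $a_1,\dots,a_n$ of $K$ are linearly dependent over $E$
  if and only if $\W(a_1,\dots,a_n)=0$. Moreover, if
  $a_0=\sum_{j=1}^n c_ja_j$ with all $c_j$ in $E$, then
  \begin{equation}\label{E:Cramer}
    c_i\cdot\W(a_1,\dots,a_n)=
    \W(a_1,\dots,a_{i-1},a_0,a_{i+1},\dots,a_n).
  \end{equation}
\end{lemma}

\begin{proof}
  Since $\W$ is alternating and $E$-multilinear, it vanishes on
  dependent tuples and satisfies \eqref{E:Cramer}. Suppose now that
  $\W(a_1,\dots,a_n)=0$. By induction, we may assume that $n>1$ and
  $\W(a_1,\dots,a_{n-1})\ne0$. There are then $c_1,\dots,c_n$ in $K$,
  with $c_n=1$, such that $\sum_j\partial^{\,i}(a_j)c_j=0$ for $i<n$.
  Applying $\partial$ to each of these relations but the last, and
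  subtracting the following one, we obtain
  \[ \sum_{j<n}\sigma(\partial^{\,i}a_j)\,\partial(c_j)=0
    \qquad\text{for } i<n-1.\]
  This system has determinant $\sigma(\W(a_1,\dots,a_{n-1}))\ne0$. So
  all $c_j$ lie in $E$, and the relation for $i=0$ is the required
  dependence.
\end{proof}

\begin{lemma}[cf.\ \cite{Ma82}]\label{L:Hasse}
  In case \textup{(B)}, there is a ring homomorphism
  \[\theta:K\to K[[t]],\qquad \theta(a)=\sum_{i\ge0}D_i(a)\,t^i,\]
  with $D_0=\id$ and $D_1=\partial$.
\end{lemma}

\begin{proof}
  Let $B$ be a $p$-basis of $K$. For every power $q>1$ of $p$, the
  monomials in $B$ with all exponents below $q$ form a basis of $K$
  over $K^q$, so
  \[K\cong K^q[X_b\mid b\in B]/(X_b^q-b^q\mid b\in B).\]
  As $(b+\partial(b)t)^q\equiv b^q$ modulo $t^q$, there is a unique
  homomorphism $\theta_q:K\to K[t]/(t^q)$ which fixes $K^q$ pointwise
  and sends each $b$ in $B$ to $b+\partial(b)t$. Modulo $t^2$ it is the
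  homomorphism $a\mapsto a+\partial(a)t$, for the two agree on $K^q$
  and on $B$. In particular
  $\theta_{pq}(a^q)=\theta_{pq}(a)^q\equiv a^q$ modulo $t^q$, so
  $\theta_{pq}$ reduces to $\theta_q$, by uniqueness. Let $\theta$ be
  the limit of the $\theta_q$.
\end{proof}

\begin{definition}\label{D:regular}
  Let $U\subset\Omega$. A function $F:U\to K$ is \emph{regular} if
  \[F^q=f/g\quad\text{on } U,\]
  where $f$ and $g$ are split, $g$ has no zero in $U$, and $q\geq1$ is
  a power of the characteristic ($q=1$ in characteristic $0$).
\end{definition}

\begin{remark}\label{R:regular}
  Raising to the power $q$ is a ring homomorphism, and two regular
  functions admit a common $q$. Hence the regular functions on $U$ form
  a ring, closed under division by regular functions without zeros. In
  characteristic $p$, a function $F:U\to K$ is regular as soon as $F^p$
  is. Restrictions of regular functions are regular. Finally, the zero
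  set of a regular function is the intersection of $U$ with a closed
  set, namely with $\{f=0\}$.
\end{remark}

The next result is the heart of the proof. We apply maps $K\to K$ to
functions by composition.

\begin{prop}\label{P:regular}
  If $F$ is regular on $U$, then so is $\partial F$.
\end{prop}

\begin{proof}
  Write $F^q=f/g$ as in Definition \ref{D:regular}. In case (A), the
  functions $\sigma f$ and $\sigma g$ are split, the latter has no zero
  in $U$, and $(\sigma F)^q=\sigma f/\sigma g$. Thus $\sigma F$ is
  regular, and so is $\sigma F-F$.

  In case (B), take $\theta$ as in Lemma \ref{L:Hasse}. Each $D_i$
  preserves split functions, since it is additive and
  $D_i(uv)=\sum_{j\le i}D_j(u)D_{i-j}(v)$. The same rule, applied to
  $f=g\cdot(f/g)$, gives
  \[ D_i(f/g)=\frac1g\Bigl(D_i(f)-
    \sum_{j=1}^{i}D_j(g)\,D_{i-j}(f/g)\Bigr),\]
  so every $D_i(f/g)$ is regular on $U$, by induction on $i$. Comparing
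  the coefficients of $t^q$ in $\theta(F)^q=\theta(f/g)$ yields
  \[ (\partial F)^q=D_q(f/g).\]
  Hence $\partial F$ is regular.
\end{proof}

\section{Model Theory of the three classes of fields}\label{S:MT}

Each of the following theories comes with a definable subfield $E$ and
an exponent $\epsilon$. Here $p$ is a prime.
\begin{itemize}
\item $\acfp$ is the theory of pairs $E\subsetneq K$ of algebraically
  closed fields, in the ring language with a predicate for $E$. We put
  $\epsilon=1$.
\item $\scfp$ is the theory of separably closed fields $K$ of
  characteristic $p$, in the ring language. We put $E=K^p$ and
  $\epsilon=p$.
\item $\dcfp$ is the theory of existentially closed differential fields
  $(K,\delta)$ of characteristic $p$. Again $E=K^p$ and $\epsilon=p$.
\end{itemize}
If $a_1,\dots,a_n$ are linearly independent over $E$ and $a_0$ lies in
their $E$-span, the \emph{$\lambda$-functions} are given by
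\[ a_0=\sum_{i=1}^n\lambda_n^i(a_0,\dots,a_n)^\epsilon\,a_i,
  \qquad\text{with } \lambda_n^i(a_0,\dots,a_n)^\epsilon\in E.\]
On all other tuples they take the value $0$. They are definable.

\begin{fact}\label{F:QE}\leavevmode
  \begin{enumerate}
  \item (Keisler \cite{Ke64}, Delon \cite{De12}) The characteristic
    determines a completion of $\acfp$. Each completion eliminates
    quantifiers once the $\lambda$-functions and predicates for linear
    independence over $E$ are added.
  \item (Ershov \cite{Er67}, Delon \cite[Proposition 27]{De88}) The
    imperfection degree $e\in\N\cup\{\infty\}$, given by
    $[K:K^p]=p^e$, determines a completion of $\scfp$. Each completion
    eliminates quantifiers once the $\lambda$-functions are added.
  \item (Wood \cite{Wo73,Wo76}) The theory $\dcfp$ is complete, and
    $\ker\delta=K^p$ in its models. It eliminates quantifiers once the
    function $a\mapsto\lambda_1^1(a,1)$ is added, which takes
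    $p^\text{th}$ roots on $K^p$ and vanishes elsewhere.
  \end{enumerate}
\end{fact}

By a \emph{term} we mean a term built from the ring operations, the
$\lambda$-functions and, for $\dcfp$, the derivation $\delta$. The
predicates in (1) can be expressed by terms: $a$ lies in $E$ exactly
when $\lambda_1^1(a,1)=a$, and $a_1,\dots,a_n$ are dependent over $E$
exactly when $\lambda_n^1(a_1,a_1,\dots,a_n)=0$. So in any model of the
three theories, every definable set is a Boolean combination of zero
sets of terms.

\begin{prop}\label{P:models}
  Every completion of $\acfp$, $\scfp$ or $\dcfp$ has a model $K$
  carrying an operator $\partial$ with kernel $E$. For $\dcfp$, we may
  take $\partial=\delta$.
\end{prop}

\begin{proof}
  For $\dcfp$, any model will do.

  For $\acfp$, let $E$ be algebraically closed of the given
  characteristic, and let $K$ be the algebraic closure of $E(b)$, with
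  $b$ transcendental over $E$. As $K$ is also an algebraic closure of
  $E(b^2)$, it has an automorphism $\sigma$ over $E$ with
  $\sigma(b)=b^2$. If $\sigma$ fixed some $a$ outside $E$, it would
  permute the roots of the minimal polynomial of $b$ over $E(a)$, yet
  the orbit of $b$ is infinite. So $\sigma-\id$ has kernel $E$.

  For $\scfp$, we use a standard construction (derivations with
  prescribed constants go back to Baer \cite{Ba27}). Given $e$, choose
  $\Fp$-linearly independent elements $(c_i)_{i<e}$ in the algebraic
  closure $k$ of $\Fp$, and let $K$ be the separable closure of the
  rational function field $k(b_i\mid i<e)$. The $b_i$ form a $p$-basis
  of $K$, so $K$ has imperfection degree $e$. The derivation over $k$
  with $\partial(b_i)=c_ib_i$ extends to $K$ and is $K^p$-linear. It
  acts diagonally on the $K^p$-basis of monomials $\prod b_i^{\nu_i}$,
  with $0\le\nu_i<p$, and its eigenvalues $\sum\nu_ic_i$ lie in
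  $k\subset K^p$. Only the monomial $1$ has eigenvalue $0$, so
  $\ker\partial=K^p$.
\end{proof}

\section{Equationality of $\acfp$, $\scfp$ and $\dcfp$}\label{S:main}

Fix a completion of one of the three theories, together with $K$ and
$\partial$ as in Proposition \ref{P:models}. Definability always refers
to the language of the theory, to which we do \emph{not} add
$\partial$. Each term $\tau(x,y)$ gives a definable function
$\Omega\to K$.

\begin{definition}\label{D:cell}
  A \emph{cell} is a set $C\setminus C'$, where $C'\subset C$ are
  closed definable subsets of $\Omega$.
\end{definition}

\begin{lemma}\label{L:cut}
  Let $F$ be regular on a cell $U$, and suppose that its zero set
  $Z\subset U$ is definable. Then $Z$ and $U\setminus Z$ are cells.
\end{lemma}

\begin{proof}
  Write $U=C\setminus C'$ as above, and $Z=U\cap Y$ with $Y$ closed.
  The set
  \[ C''=C'\cup Z=C'\cup(C\cap Y)\]
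  is definable, by the first expression, and closed, by the second. Now
  $Z=C''\setminus C'$ and $U\setminus Z=C\setminus C''$.
\end{proof}

\begin{prop}\label{P:terms}
  Given a term $\tau(x,y)$, every cell $U$ can be partitioned into
  finitely many cells on each of which $\tau$ is regular.
\end{prop}

\begin{proof}
  We use induction on $\tau$. Variables and constants are split
  functions. If $\tau$ is compound, we partition $U$ for one argument
  after another, and may thus assume that all arguments of $\tau$ are
  regular on $U$. Remark \ref{R:regular} takes care of the ring
  operations, and Proposition \ref{P:regular} of $\delta$.

  There remains the case $\tau=\lambda_n^i(\tau_0,\dots,\tau_n)$. By
  Proposition \ref{P:regular}, the functions
  \[ G=\W(\tau_1,\dots,\tau_n)\qquad\text{and}\qquad
    H=\W(\tau_0,\tau_1,\dots,\tau_n)\]
  are regular on $U$. Their zero sets are definable, since they express
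  linear dependence over $E$ (Lemma \ref{L:Wronski}). Applying Lemma
  \ref{L:cut} to $G$ and then to $H$, we may assume that each of them
  vanishes either everywhere or nowhere on $U$. If $H$ vanishes and $G$
  does not, then \eqref{E:Cramer} gives
  \[ \tau^\epsilon=
    \W(\tau_1,\dots,\tau_{i-1},\tau_0,\tau_{i+1},\dots,\tau_n)\,/\,G,\]
  so $\tau$ is regular on $U$. In the other cases $\tau$ is $0$ on $U$.
\end{proof}

\begin{theorem}\label{T:main}
  The theories $\acfp$, $\scfp$ and $\dcfp$ are equational. In
  particular, so are the theory of proper pairs of algebraically closed
  fields of any given characteristic, and the theory of separably
  closed fields of characteristic $p$ and any given imperfection
  degree, finite or infinite.
\end{theorem}

\begin{proof}
  Apply Proposition \ref{P:terms} to the cell $\Omega$, and then Lemma
  \ref{L:cut} to each piece: the zero set of any term is a finite union
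  of cells. By Fact \ref{F:QE}, every definable subset of $\Omega$ is
  therefore a Boolean combination of closed definable sets. Lemma
  \ref{L:criterion} concludes the proof.
\end{proof}

\section{Appendix: Tame Formulae}\label{S:tame}

Martin-Pizarro and Ziegler prove that three explicit classes of
formulae consist of equations \cite[Theorems 5.1 and 7.1, Proposition
9.2]{MPZ20}. We recover these statements too. Up to equivalence, the
classes are as follows, where all polynomials have integer
coefficients.
\begin{itemize}
\item In $\scfp$, the \emph{$\lambda$-tame} formulae arise from
  polynomial equations by conjunction and by one further rule. Given a
  $\lambda$-tame $\psi(w,z_1,\dots,z_n)$ and polynomials
  $r=(r_0,\dots,r_n)$ in $w$, the rule forms the statement: either
  $r_1,\dots,r_n$ are dependent over $E$, or $r_0,\dots,r_n$ are
  dependent over $E$ and
  $\psi(w,\lambda_n^1(r),\dots,\lambda_n^n(r))$ holds.
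\item In $\dcfp$, the \emph{$\delta$-tame} formulae arise from finite
  systems of differential polynomial equations by repeatedly passing
  from $\psi(w,z)$ to $\exists z\,(z^p\doteq r(w)\land\psi(w,z))$, with
  $r$ a differential polynomial.
\item In $\acfp$, a \emph{tame} formula says that finitely many
  polynomials $r_j(w,Z)$, homogeneous in $Z=(Z_1,\dots,Z_m)$, have a
  common zero in $E^m\setminus\{0\}$.
\end{itemize}

\begin{prop}\label{P:tame}
  Let $\phi(w)$ belong to one of these classes. For every partition
  $w=(x;y)$, it defines a closed set in the corresponding models from
  the proof of Proposition \ref{P:models}. Hence it is an equation.
\end{prop}

\begin{proof}
  For the first two classes we show more, by induction on $\phi$: if
  $F$ is a tuple of regular functions on a set $U\subset\Omega$, then
  $\phi(F)$ holds exactly on $U\cap C$, for some closed $C$. For
  (differential) polynomial equations and conjunctions, this follows
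  from Remark \ref{R:regular} and Proposition \ref{P:regular}.

  For the $\lambda$-rule, choose closed sets $C_1$ and $C_2$ which meet
  $U$ in the zero sets of $\W(r_1(F),\dots,r_n(F))$ and
  $\W(r_0(F),\dots,r_n(F))$, respectively. On
  $U'=(U\cap C_2)\setminus C_1$, the functions $\lambda_n^i(r(F))$ are
  regular, by \eqref{E:Cramer}. Induction provides a closed set $C_3$
  for $\psi$ on $U'$, and we take $C=C_1\cup(C_2\cap C_3)$. For the
  $\delta$-rule, choose a closed set $C_2$ which meets $U$ in the zero
  set of $\delta(r(F))$. The $p^\text{th}$ root of $r(F)$ exists
  exactly on $U'=U\cap C_2$ and is regular there. With $C_3$ as before,
  take $C=C_2\cap C_3$.

  For pairs we follow \cite[Proposition 9.9]{MPZ20}, with $\sigma$ in
  place of a derivation. Let $N$ bound, for all $j$, the dimension of
  the space of forms in $Z$ of degree $\deg_Z r_j$. Given a tuple $a$,
  let $V_j$ be the $K$-span of the forms $r_j(\sigma^ia,Z)$ with
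  $0\le i\le N$. One of these forms lies in the span of its
  predecessors, so $V_j$ is stable under the action of $\sigma$ on
  coefficients. Its reduced echelon basis is therefore fixed by
  $\sigma$, and has coefficients in $E$. Moreover, a zero of $r_j(a,Z)$
  in $E^m$ is a zero of all of $V_j$. Since $E$ is algebraically
  closed, $\phi(a)$ holds if and only if the $V_j$ have a common zero
  in $K^m\setminus\{0\}$. By completeness of projective space, this
  amounts to a fixed finite system of polynomial equations in
  $a,\sigma a,\dots,\sigma^Na$, and these polynomials are split
  functions.
\end{proof}

\begin{remark}
  The last argument applies in every elementary extension of
  $(K,\sigma)$, and shows that instances of tame formulae are zero sets
  of difference polynomials. Such sets satisfy the descending chain
  condition, by the Ritt--Raudenbush basis theorem for difference
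  fields \cite[Chapter 3]{Co65}. So the instances of all tame formulae
  together satisfy it, in every characteristic. This was asked in
  \cite[Section 9]{MPZ20} and first proved in \cite{MPZ24}.
\end{remark}

\end{document}
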